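\documentclass[a4paper,oneside,10pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ $\Box$}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\hE}{\hat{\mathbb{E}}}
\newcommand{\tG}{\tilde{G}}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title{L\'evy's martingale characterization of $\tG$-Brownian motion without convexity or domination}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\textbf{Abstract}. We prove L\'evy's martingale characterization of $\tG$-Brownian motion for every continuous monotonic $\tG$ with $\tG(0)=0$, in every dimension and under an arbitrary consistent nonlinear expectation. No convexity, domination, nondegeneracy or moment of order higher than two is assumed. The martingale property of the compensated quadratic polynomials, together with one-sided monotone convergence along continuous paths, is necessary and sufficient. A reflection principle for multi-dimensional $\tG$-Brownian motion follows.

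\section{Introduction}

In Peng's theory of volatility uncertainty \cite{Peng}, the role of the heat equation is played by
\begin{equation}
\partial_tu-\tG(D_x^2u)=0,\quad u(0,x)=\varphi(x).\label{pde}
\end{equation}
When $\tG=G$ is monotonic and sublinear, this equation generates the $G$-expectation and $G$-Brownian motion. Peng also allows $\tG$ to be merely dominated by such a function, meaning that $\tG(A)-\tG(A')\le G(A-A')$. The resulting expectation is in general neither convex nor concave, and the process is called a $\tG$-Brownian motion.

L\'evy's theorem identifies classical Brownian motion among continuous processes by the two martingales $M_t$ and $M_t^2-t$. We ask whether $\tG$-Brownian motion is identified in the same way, by the condition
\begin{equation}
\langle p,M_t\rangle+\tfrac12\langle AM_t,M_t\rangle-\tG(A)t\ \text{ is a martingale for all }p\in\R^d,\ A\in\mathbb{S}(d).\tag{M}
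\end{equation}

For sublinear $G$, characterizations on the $G$-expectation space were given by Xu and Zhang \cite{XZ}, Lin \cite{Lin} and Song \cite{Song}. Guo, Pan and Peng \cite{GPP} treated a sublinear $G$ under a dominated nonlinear expectation. Hu, Ji and Liu \cite[Theorem 4.1]{HJL} covered degenerate sublinear $G$ on any complete consistent sublinear expectation space, assuming
\begin{equation}
\sup_{t\le T}\hE[|M_{t+h}-M_t|^3]=o(h).\label{third}
\end{equation}
L.-X. Zhang \cite{Z1,Z2} derived sublinear versions from his functional central limit theorems, with a continuity condition in capacity in place of (\ref{third}). Limit theorems for independent arrays under dominated nonlinear expectations are proved in \cite{LH}. Section 5 of \cite{HJL} leaves the characterization of $\tG$-Brownian motion open, even for dominated $\tG$. The obstacle is that solutions of (\ref{pde}) need not be smooth, even after a Laplacian is added.

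Theorem \ref{main} settles this question, and it does not require domination. The function $\tG$ need only be continuous and monotonic, and the expectation need only be monotonic, translation invariant and consistent. Then $M$ is a $\tG$-Brownian motion if and only if (M) holds and the conditional laws of $M$ satisfy the monotone convergence theorem on the space of continuous paths. Increasing sequences alone suffice, and so do decreasing ones. For an upper expectation of any family of probability measures, continuity of the paths is enough. On the spaces of \cite{HJL}, where monotone convergence may fail, Theorem \ref{dom} gives a version which contains \cite[Theorem 4.1]{HJL}.

The main step is to obtain a conditional Lindeberg condition without subadditivity. We compare two conditional expectations at the first time that the path is seen in an annulus, which a continuous path cannot skip. This is a nonlinear form of the classical principle that continuous paths give local generators (see \cite{BCR}). In place of smooth solutions we use supersolutions adapted to discrete time, built by a variant of S\^irbu's asymptotic Perron method \cite{Sirbu}. For necessity, we prove that the $\tG$-expectation is carried by continuous paths, by hedging with quadratic payoffs at many scales at once. The use of quadratic payoffs is taken from Kohn and Serfaty \cite{KS}; see also Vovk \cite{Vovk}.

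Section 2 collects facts about (\ref{pde}). Section 3 introduces consistent nonlinear expectation spaces and the continuity condition. The characterization occupies Section 4, and Section 5 applies it to the reflection principle.

\section{Preliminaries}

Let $\mathbb{S}(d)$ be the space of symmetric $d\times d$ matrices with the operator norm. We write $\Q(\R^m)$ for the space of functions $q+b$, where $q$ is a polynomial of degree at most two and $b\in C_{b.Lip}(\R^m)$ is bounded and Lipschitz. For $p\in\R^d$, $A\in\mathbb{S}(d)$ and $\delta>0$, the functions
\[
q_{p,A}(y)=\langle p,y\rangle+\tfrac12\langle Ay,y\rangle,\qquad \chi_\delta(y)=(|y|^2-\delta^2)^+
\]
belong to $\Q(\R^d)$. The mesh of a partition $\pi$ is denoted by $\mu(\pi)$.

\begin{definition}
A generator is a continuous function $\tG:\mathbb{S}(d)\to\R$ such that $\tG(0)=0$ and $\tG(A)\le\tG(A')$ for $A\le A'$.
\end{definition}

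Solutions are understood in the viscosity sense \cite{CIL}. We use the following form of the comparison theorem of \cite{GGIS}.

\begin{theorem}\label{comp}
Let $H:\mathbb{S}(d)\to\R$ be continuous and monotonic. On $[0,T)\times\R^d$, let $w_1$ be an upper semicontinuous subsolution of $\partial_tw=H(D^2w)$ which is bounded above, and $w_2$ a lower semicontinuous supersolution which is bounded below. If $w_1(0,\cdot)\le b\le w_2(0,\cdot)$ for some $b\in C_{b.Lip}(\R^d)$, then $w_1\le w_2$.
\end{theorem}

\begin{proof}
We recall the argument, since $H$ has no growth restriction. Suppose $w_1>w_2$ somewhere. For a small $\eta>0$, a large $\alpha$ and all small $\beta>0$, the function
\[
w_1(t,x)-w_2(t,y)-\tfrac\alpha2|x-y|^2-\beta|x|^2-\eta/(T-t)
\]
attains its maximum at a positive time. Theorem 8.3 of \cite{CIL} gives $X\le Y$ with $|X|\le3\alpha$ and
$\eta/T^2\le H(X+2\beta I)-H(Y)\le H(X+2\beta I)-H(X)$. This is impossible as $\beta\to0$.
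\end{proof}

Let $\tG$ be a generator and $\varphi=q+b\in\Q(\R^d)$. By Theorem \ref{comp} and Perron's method, the problem $\partial_tw=\tG(D^2q+D^2w)$, $w(0,\cdot)=b$, has a unique continuous solution which is bounded on bounded time intervals. It is Lipschitz in $x$. Thus $P_t\varphi:=q+w(t,\cdot)$ solves (\ref{pde}). Comparison and the stability of viscosity solutions give:
\begin{description}
\item[(P1)] $(P_t)$ is a monotonic semigroup on $\Q(\R^d)$. It commutes with translations and with the addition of affine functions, and $P_tq_{p,A}=q_{p,A}+\tG(A)t$.
\item[(P2)] $P_t(\varphi+\ep|\cdot|^2)\to P_t\varphi$ pointwise as $\ep\to0$.
\end{description}
For monotonicity, note that $q+b\le q'+b'$ makes $P_t(q'+b')-q$ bounded below, so that Theorem \ref{comp} applies.

Each $f\in\Q(\R^m\times\R^d)$ has the form
\begin{equation}
f(z,y)=q(z)+\langle\ell(z),y\rangle+q_{0,A}(y)+b(z,y)\label{split}
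\end{equation}
with $\ell$ affine. By (P1), the function $P_h[f(z,\cdot)](0)=q(z)+P_h[q_{0,A}+b(z,\cdot)](0)$ belongs to $\Q(\R^m)$.

Let $C_0[0,T]$ be the set of continuous paths $x:[0,T]\to\R^d$ with $x_0=0$. Let $\Q_T$ consist of the functionals $f(x)=\phi_N(x_{t_1},\dots,x_{t_N})$ with $0=t_0<\dots<t_N=T$ and $\phi_N\in\Q(\R^{Nd})$. As in \cite{Peng}, the $\tG$-expectation is defined by $\mathbb{E}_{t_k}[f](x)=\phi_k(x_{t_1},\dots,x_{t_k})$, where
\begin{equation}
\phi_k(y_1,\dots,y_k)=P_{t_{k+1}-t_k}[\phi_{k+1}(y_1,\dots,y_k,\cdot)](y_k),\qquad y_0=0.\label{rec}
\end{equation}
Adding points to the partition does not change the result, so $\mathbb{E}_t$ is defined for all $t$. We put $\mathbb{E}=\mathbb{E}_0$.

\section{Consistent nonlinear expectation space}

The space $\mathcal{H}$ of random variables may be of either of two types.
\begin{description}
\item[(a)] $\mathcal{H}$ is a linear space of real functions on a set $\Omega$, and $(\mathcal{H}_t)_{t\ge0}$ is an increasing family of subspaces containing the constants. Relations hold outside a member of a fixed proper $\sigma$-ideal, for instance everywhere, almost surely or quasi-surely.
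\item[(b)] $\mathcal{H}=\mathbb{L}^1(\Omega)$ and $\mathcal{H}_t=\mathbb{L}^1(\Omega_t)$ come from a complete consistent sublinear expectation space \cite[Section 3]{HJL}, with conditional expectations $\hE_t$. Here $X\le Y$ means $\hE[(X-Y)^+]=0$.
\end{description}
In case (b), $\mathbb{L}^2(\Omega)$ is the closure of a space of variables with finite fourth moments. Hence
\begin{equation}
\hE[(|X|^2-n)^+]\to0\quad\text{for }X\in\mathbb{L}^2(\Omega).\label{ui}
\end{equation}

\begin{definition}
A consistent nonlinear expectation is a family of maps $\E_t:\mathcal{H}\to\mathcal{H}_t$ with the following properties:
\begin{description}
\item[(1) Monotonicity:] $X\le Y$ implies $\E_t[X]\le\E_t[Y]$;
\item[(2) Translation invariance:] $\E_t[0]=0$, and $\E_t[X+\eta]=\E_t[X]+\eta$ for $\eta\in\mathcal{H}_t$;
\item[(3) Consistency:] $\E_s[\E_t[X]]=\E_s[X]$ for $s\le t$.
\end{description}
A martingale is a family $X_t\in\mathcal{H}_t$ with $\E_s[X_t]=X_s$ for $s\le t$.
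\end{definition}

The conjugate $\E_t^*[X]=-\E_t[-X]$ has the same properties, and $\tG^*(A)=-\tG(-A)$ is a generator whenever $\tG$ is. Passing to conjugates turns upper bounds into lower bounds.

Throughout, $M$ is a $d$-dimensional \emph{adapted process}: $M_0=0$, and $f(M)\in\mathcal{H}_T$ for all $T$ and $f\in\Q_T$. In case (b) we ask that $M_t\in(\mathbb{L}^2(\Omega_t))^d$, which ensures this. We write $M^t_s=M_{t+s}-M_t$.

\begin{lemma}\label{inf}
Let $Z$ consist of finitely many values of $M$, and let $F$ and $F_i$, $i\in\mathcal{J}$, be functions of class $\Q$ with $\inf_iF_i\le F$. If $X\in\mathcal{H}$ and $X\le F_i(Z)$ for every $i$, then $X\le F(Z)$.
\end{lemma}

\begin{proof}
The $F_i$ are continuous, so a countable subfamily $F_1,F_2,\dots$ has the same infimum. This settles case (a). In case (b), the functions $g_n=(\min_{i\le n}F_i-F)^+\le C(1+|z|^2)$ decrease to zero locally uniformly. By (\ref{ui}), $\hE[(X-F(Z))^+]\le\hE[g_n(Z)]\to0$.
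\end{proof}

\begin{lemma}\label{sub}
Let $Z$ consist of finitely many values of $M$ up to time $t$, let $Y=M^t_h$, and let $f(z,y)$ and $F(z)$ be of class $\Q$. Suppose that for each $z$ and $\eta>0$ there is $\ep>0$ with $\E_t[f(z,Y)+\ep|Y|^2]\le F(z)+\eta$. Then $\E_t[f(Z,Y)]\le F(Z)$.
\end{lemma}

\begin{proof}
Write $f$ as in (\ref{split}), and let $L$ be the Lipschitz constant of $b$. Then $f(z',y)\le f(z,y)+\ep|y|^2+r(z')$, where
\[
r(z')=q(z')-q(z)+\frac{|\ell(z')-\ell(z)|^2}{4\ep}+(L|z'-z|)\wedge(2\|b\|_\infty).
\]
Hence $\E_t[f(Z,Y)]\le F(z)+\eta+r(Z)$. Since $r$ is of class $\Q$ and $r(z)=0$, Lemma \ref{inf} applies.
\end{proof}

The next lemma replaces optional stopping. It does not require $\mathcal{H}$ to contain indicator functions.

\begin{lemma}\label{stop}
Let $s_0<\dots<s_N$, $Y_k=M_{s_k}-M_{s_0}$ and $X,X'\in\mathcal{H}$. Suppose that $\Phi_k\in C_{b.Lip}(\R^{kd})$ satisfy
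\[
\E_{s_k}[X]-\E_{s_k}[X']\le\Phi_k(Y_1,\dots,Y_k),\qquad1\le k\le N,
\]
and that $\min_k\Phi_k(y_1,\dots,y_k)\le0$ for all $y_1,\dots,y_N$. Then $\E_{s_0}[X]\le\E_{s_0}[X']$.
\end{lemma}

\begin{proof}
Put $\Psi_N=\Phi_N$ and $\Psi_k=\Phi_k\wedge\sup_y\Psi_{k+1}(\cdot,y)$. These functions are bounded and Lipschitz. If $\E_{s_{k+1}}[X]-\E_{s_{k+1}}[X']\le\Psi_{k+1}(Y_1,\dots,Y_{k+1})$, then
\[
\E_{s_{k+1}}[X]\le\E_{s_{k+1}}[X']+\sup_y\Psi_{k+1}(Y_1,\dots,Y_k,y).
\]
The last term is in $\mathcal{H}_{s_k}$, so applying $\E_{s_k}$ gives $\E_{s_k}[X]-\E_{s_k}[X']\le\Psi_k(Y_1,\dots,Y_k)$. At the final step we obtain $\E_{s_0}[X]-\E_{s_0}[X']\le\sup\Psi_1=\sup\min_k\Phi_k\le0$.
\end{proof}

\begin{definition}\label{bm}
Let $\tG$ be a generator. We call $M$ a $\tG$-Brownian motion if $\E_t[\varphi(M^t_h)]=P_h\varphi(0)$ for all $t,h\ge0$ and $\varphi\in\Q(\R^d)$.
\end{definition}

By Lemma \ref{sub}, (P2) and conjugation, a $\tG$-Brownian motion satisfies
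\begin{equation}
\E_{t+s}[f(M^t)]=\mathbb{E}_s[f](M^t)\quad\text{for }f\in\Q_T,\ 0\le s\le T.\label{fdd}
\end{equation}
In particular, its increments are stationary and independent in Peng's sense. When $\E_t=\hE_t$ and $\tG$ is sublinear, (\ref{ui}) shows that it is enough to test with $\varphi\in C_{b.Lip}(\R^d)$, as is done in \cite{HJL}. For every generator, the canonical process under $(\mathbb{E}_t)$ is a $\tG$-Brownian motion, on a space of type (a) with $\mathcal{H}_t=\Q_t$.

\begin{definition}\label{cont}
The process $M$ is lower continuous if, whenever $f_n,f\in\Q_T$ and $f_n\uparrow f$ pointwise on $C_0[0,T]$, the variable $\E_t[f(M^t)]$ is the least upper bound in $\mathcal{H}_t$ of the $\E_t[f_n(M^t)]$, for every $t$. It is upper continuous if the same holds for decreasing sequences and greatest lower bounds.
\end{definition}

\begin{proposition}\label{paths}
Suppose that the paths of $M$ are continuous outside a null set. Then $M$ is lower continuous in each of the following cases:
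\begin{description}
\item[(1)] $\mathcal{H}$ is of type (a), and $X_n\uparrow X$ implies $\E_t[X_n]\uparrow\E_t[X]$;
\item[(2)] $\mathcal{H}$ is of type (b), $\E_t=\hE_t$, and $\hE=\sup_{P\in\mathcal{P}}E_P$ for an arbitrary family $\mathcal{P}$ of probability measures, the null sets being the $\mathcal{P}$-polar sets.
\end{description}
\end{proposition}

\begin{proof}
We have $X_n=f_n(M^t)\uparrow X=f(M^t)$, which gives (1). For (2), suppose $\hE_t[X_n]\le\eta\in\mathcal{H}_t$ for all $n$, and put $\theta=(\hE_t[X]-\eta)^+\wedge1$. Then $\hE[\theta(X_n-\eta)]\le0$. Monotone convergence under each $P$ yields
$0\ge\hE[\theta(X-\eta)]=\hE[\theta(\hE_t[X]-\eta)]\ge\hE[\theta^2]$. Thus $\hE_t[X]\le\eta$.
\end{proof}

\begin{remark}
Continuity of the paths alone is not sufficient for L\'evy's theorem. Take $d=1$ and replace $P_h$ in (\ref{rec}) by the semigroup of the compensated Poisson process. This gives a consistent linear expectation on the spaces $\Q_t$. The canonical process has continuous paths and satisfies (M) with $\tG(a)=a/2$, but it is not a Brownian motion.
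\end{remark}

\section{L\'evy's martingale characterization of $\tG$-Brownian motion}

Our main result is the following.

\begin{theorem}\label{main}
Let $(\E_t)$ be a consistent nonlinear expectation, $M$ a $d$-dimensional adapted process and $\tG$ a generator. The following statements are equivalent:
\begin{description}
\item[(1)] $M$ is a $\tG$-Brownian motion;
\item[(2)] $M$ satisfies (M) and is lower continuous;
\item[(3)] $M$ satisfies (M) and is upper continuous.
\end{description}
\end{theorem}

\begin{remark}
If (M) holds for some function $\tG$, then $\tG(A)=\E_0[q_{0,A}(M_1)]$ is monotonic and vanishes at $0$. If $M$ is also lower and upper continuous, then $\tG(A\pm I/n)\to\tG(A)$, so $\tG$ is continuous. Thus the generators are exactly the functions that occur in (M) for such processes.
\end{remark}

Five lemmas prepare the proof, and $\tG$ is a generator in all of them. The first three are used for sufficiency.

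\begin{lemma}\label{incr}
If (M) holds, then $\E_t[q_{p,A}(M^t_h)]=\tG(A)h$.
\end{lemma}

\begin{proof}
For $a\in\R^d$ and $\ep>0$,
\[
q_{p,A}(y-x)\le q_{p,A+2\ep I}(y-a)+q_{p,A}(a-x)+\frac{|A|^2}{4\ep}|x-a|^2.
\]
Take $y=M_{t+h}$ and $x=M_t$. By (M), $\E_t[q_{p,A}(M^t_h)]\le F_{a,\ep}(M_t)$ for a quadratic polynomial with $F_{a,\ep}(a)=\tG(A+2\ep I)h$. Lemma \ref{inf} gives one inequality, and conjugation gives the other.
\end{proof}

For $\delta>0$, a partition $\pi$ of $[0,h]$ and a path $x$, set
\[
U=\{y:\delta/4<|y|<\delta/2\},\qquad\rho_\pi(x)=\max_{s\in\pi}\operatorname{dist}(x_s,\R^d\setminus U).
\]
So $\rho_\pi(x)>0$ exactly when $x$ is in the annulus $U$ at some time of $\pi$.

\begin{lemma}\label{ann}
Assume (M), and let $R,\gamma,\delta>0$. There is $h_0>0$ with the following property. Let $p\in\R^d$, $|A|\le R$, $0\le\lambda\le R$, and let $g$ be either $q_{p,A}$ or $q_{p,A}-\lambda\chi_\delta$. Then for all $t\ge0$, $h\le h_0$, $n\ge1$ and all partitions $\pi$ of $[0,h]$,
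\begin{equation}
\E_t\big[g(M^t_h)+(\lambda\chi_\delta(M^t_h))\wedge(n\rho_\pi(M^t))\big]\le\E_t\big[g(M^t_h)+\gamma|M^t_h|^2\big].\label{annulus}
\end{equation}
\end{lemma}

\begin{proof}
Call the variables on the left and on the right $X$ and $X'$. Put $k(x)=R(2|x|^2-\delta^2)^+$. We have
\[
|\langle Ax,y\rangle|\le\tfrac\gamma8|x|^2+\tfrac{2R^2}{\gamma}|y|^2,\quad
\lambda\chi_\delta(x+y)\le k(x)+2R|y|^2,\quad|x+y|^2\ge\tfrac12|x|^2-|y|^2.
\]
Hence there is $C=C(R,\gamma)$ such that, for both choices of $g$,
\begin{align*}
(g+\lambda\chi_\delta)(x+y)&\le q_{p,A}(x)+\tfrac\gamma8|x|^2+k(x)+\langle p,y\rangle+C|y|^2,\\
g(x+y)+\gamma|x+y|^2&\ge q_{p,A}(x)+\tfrac{3\gamma}8|x|^2-k(x)+\langle p,y\rangle-C|y|^2.
\end{align*}
Take $x=M^t_s$ and $y=M_{t+h}-M_{t+s}$, where $0\le s\le h$. With $\kappa=\tG(2CI)-\tG(-2CI)\ge0$, Lemma \ref{incr} gives
\[
\E_{t+s}[X]-\E_{t+s}[X']\le\Phi(M^t_s),\qquad\Phi(x):=2k(x)-\tfrac\gamma4|x|^2+\kappa h.
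\]
Choose $h_0$ with $\kappa h_0\le\gamma\delta^2/64$. Then $\Phi\le0$ on $U$. Since $X\le X'+n\delta$, the difference above is also at most $n\delta$.

We apply Lemma \ref{stop} at the times $t+\pi$, with the bounded Lipschitz functions
\[
\Phi_j=\Phi^+(y_j)\wedge n\delta\quad(j<N),\qquad
\Phi_N=(\lambda\chi_\delta(y_N))\wedge\big(n\max_j\operatorname{dist}(y_j,\R^d\setminus U)\big).
\]
The bound by $\Phi_N$ holds because $X,X'\in\mathcal{H}_{t+h}$. If $\Phi_N>0$, then $|y_N|>\delta$ and $y_j\in U$ for some $j$. This $j$ is less than $N$, and $\Phi_j=0$. So $\min_j\Phi_j\le0$ everywhere, and (\ref{annulus}) follows.
\end{proof}

\begin{lemma}\label{perron}
Let $\varphi\in\Q(\R^d)$ and $T,\ep>0$. There are constants $r,\beta,R>0$ and functions $V(s,\cdot)\in\Q(\R^d)$, $0\le s\le T$, with $V(T,\cdot)\ge\varphi$ and $V(0,0)\le P_T\varphi(0)+\ep$, which have the following property. For each $(s,x)$ there are $p\in\R^d$ and $|A|\le R$ such that
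\begin{equation}
V(s+h,x+y)\le V(s,x)+q_{p,A}(y)-(\tG(A)+\beta)h+R\chi_r(y)\label{V}
\end{equation}
for all $y\in\R^d$ and $0\le h\le r\wedge(T-s)$.
\end{lemma}

\begin{proof}
Write $\varphi=q+b$ and put $H=\tG(D^2q+\cdot)$, $\mathcal{S}=[-1,T]\times\R^d$ and $\bar v(s,x)=\|b\|_\infty+(H(0)+1)(T-s)$. Let $\mathcal{V}$ be the set of Lipschitz functions $v\le\bar v$ on $\mathcal{S}$ that equal $\bar v$ outside a compact set, satisfy $v(T,\cdot)\ge b$, and have the following property for some $r,\beta,R>0$. For each $(s,x)\in\mathcal{S}$ there are $|p|,|A|\le R$ with
\begin{equation}
v(s+h,x+y)\le v(s,x)+q_{p,A}(y)-(H(A)+\beta)h\label{v}
\end{equation}
for $|y|\le r$ and $0\le h\le r\wedge(T-s)$. Clearly $\bar v\in\mathcal{V}$, and $\mathcal{V}$ is closed under finite minima.

The class is also closed under patching. Let $\mathcal{B}\subset\R^{1+d}$ be a closed ball and $\mathcal{B}'$ the concentric open ball of half the radius. Suppose that $v\in\mathcal{V}$ and $\phi\in C^2(\R^{1+d})$ satisfy
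\[
\partial_s\phi+H(D^2\phi)<0\text{ on }\mathcal{B},\qquad\phi\ge v\text{ on }\mathcal{S}\cap(\mathcal{B}\setminus\mathcal{B}'),
\]
and that $\phi(T,x)\ge b(x)$ for $(T,x)\in\mathcal{B}$. Let $\tilde v$ equal $v\wedge\phi$ on $\mathcal{B}$ and $v$ elsewhere. Where $\tilde v=v$, property (\ref{v}) is inherited from $v$, because $\tilde v\le v$. The other points lie in $\mathcal{B}'$ and have $\tilde v=\phi$. There Taylor's formula gives (\ref{v}) with $p=D\phi$, $A=D^2\phi+\eta I$ and uniform small constants $\eta,\beta,r$. So $\tilde v\in\mathcal{V}$.

By (\ref{v}), each $v\in\mathcal{V}$ is a supersolution of the backward equation $\partial_sv+H(D^2v)=0$. Theorem \ref{comp} gives $v(s,\cdot)\ge P_{T-s}\varphi-q$. Thus $w=\inf\mathcal{V}$ is bounded and upper semicontinuous.

Given $x_0$ and $\eta>0$, patch $\bar v$ on the ball of radius $2$ about $(T,x_0)$ with
\[
\phi=b(x_0)+\eta+k|x-x_0|^2+k'(T-s).
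\]
This is allowed for large $k$ and $k'>k\vee H(2kI)$. Hence $w(T,\cdot)\le b$.

Next, $w$ is a subsolution on $(-1,T)\times\R^d$. Otherwise some $\phi$ touches $w$ strictly from above at a point $z_0$, and $\partial_s\phi+H(D^2\phi)<0$ on a small ball $\mathcal{B}\subset(-1,T)\times\R^d$ about $z_0$. Near each point of $\mathcal{B}\setminus\mathcal{B}'$, some member of $\mathcal{V}$ is less than $\phi$. By compactness and finite minima, there are $v\in\mathcal{V}$ and $\eta>0$ with $v\le\phi-\eta$ on $\mathcal{B}\setminus\mathcal{B}'$. Patching $v$ with $\phi-\eta$ gives $w(z_0)\le\phi(z_0)-\eta$, a contradiction.

Theorem \ref{comp} now gives $w(0,0)\le P_T\varphi(0)-q(0)$. Choose $v\in\mathcal{V}$ with $v(0,0)\le w(0,0)+\ep$ and set $V=q+v$. For $|y|>r$, inequality (\ref{v}) fails by at most $C(1+|y|^2)\le C'\chi_{r/2}(y)$. So (\ref{V}) holds with the pair $(p+Dq(x),A+D^2q)$, after halving $r$ and enlarging $R$.
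\end{proof}

The remaining two lemmas concern the $\tG$-expectation itself.

\begin{lemma}\label{barrier}
Given $R,\lambda,\delta,\ep>0$, there is $h_0>0$ such that
$P_h(q_{p,A}+\lambda\chi_\delta)(0)\le(\tG(A)+\ep)h$ for all $p\in\R^d$, $|A|\le R$ and $h\le h_0$.
\end{lemma}

\begin{proof}
Choose smooth $\psi,\theta\ge0$ such that $\psi=0$ for $|y|\le\delta/2$, $\psi=|y|^2$ for $|y|\ge\delta$, $\theta(0)=0$, and $\theta=1$ for $|y|\ge\delta/2$. Then $\psi\ge\chi_\delta$. Let $C\ge0$ be the supremum of $\tG(A+\lambda D^2\psi(y))-\tG(A)$ over $|A|\le R$ and $y\in\R^d$, and put
\[
\bar u(s,y)=q_{p,A}(y)+\lambda\psi(y)+s(\tG(A)+\ep+C\theta(y)).
\]
For $|y|\ge\delta/2$ we have $\partial_s\bar u\ge\tG(D^2\bar u)$ by the choice of $C$. For $|y|<\delta/2$ we have $D^2\bar u=A+sCD^2\theta$, so the same holds for small $s$, uniformly in $A$. Subtract $q_{p,A}+\lambda|y|^2$, apply Theorem \ref{comp} and evaluate at $y=0$.
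\end{proof}

\begin{lemma}\label{reg}
If $f_n,f\in\Q_T$ and $f_n\to f$ monotonically on $C_0[0,T]$, then $\mathbb{E}[f_n]\to\mathbb{E}[f]$.
\end{lemma}

\begin{proof}
By conjugation we may assume $f_n\downarrow f$.

\textbf{Step 1: Reduction.} It is enough to treat the case
\begin{equation}
f=\varphi(x_T),\qquad f_n\le\varphi(x_T)+K(1+|x_T|^2).\label{red}
\end{equation}
Indeed, take a partition $\{t_k\}$ containing the times on which $f$ and $f_1$ depend. Suppose that $\mathbb{E}_{t_{k+1}}[f_n]\downarrow\mathbb{E}_{t_{k+1}}[f]$ everywhere, and freeze the path on $[0,t_k]$. As functionals of the increments on $[t_k,t_{k+1}]$, the first term and the limit depend only on the endpoint. So case (\ref{red}) gives $\mathbb{E}_{t_k}[f_n]\downarrow\mathbb{E}_{t_k}[f]$, and backward induction applies. From now on assume (\ref{red}) and fix $\ep>0$.

\textbf{Step 2: Strategies.} Let $\pi=\{t_k\}$ be a partition of $[0,T]$ and $\Delta_k=x_{t_{k+1}}-x_{t_k}$. A strategy is a family $(p_k,A_k)$ of arbitrary functions of $(x_{t_0},\dots,x_{t_k})$. Its gain $\Gamma$ and the sum $\Sigma_\eta$ are
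\[
\Gamma=\sum_k\big[q_{p_k,A_k}(\Delta_k)-\tG(A_k)(t_{k+1}-t_k)\big],\qquad\Sigma_\eta=\sum_k\chi_\eta(\Delta_k).
\]
Suppose $|A_k|\le R'$, and let $g\in\Q_T$ depend only on the values on $\pi$. If $\mu(\pi)$ is small in terms of $R',\lambda,\eta,\ep$, then
\begin{equation}
g\le c+\Gamma+\lambda\Sigma_\eta\quad\Longrightarrow\quad\mathbb{E}[g]\le c+\ep T.\label{hedge}
\end{equation}
To see this, apply Lemma \ref{barrier} in each step of (\ref{rec}), with the earlier coordinates fixed. Each step removes the last summands of $\Gamma$ and $\Sigma_\eta$ at the cost $\ep(t_{k+1}-t_k)$.

Take $V,r,R$ from Lemma \ref{perron}, and let $(p_k,A_k)$ be the pair attached to $(t_k,x_{t_k})$. If $\mu(\pi)\le r$, this basic strategy satisfies $\varphi(x_T)\le V(0,0)+\Gamma+R\Sigma_r$.

\textbf{Step 3: Adding layers.} Put $\omega(R',a)=\sup_{|A|\le R'}[\tG(A+2aI)-\tG(A)]$ for $a\ge0$. To \emph{hold $a$ on $[\sigma,\tau]$} means to add $(2a(x_{t_k}-x_\sigma),2aI)$ to $(p_k,A_k)$ for $\sigma\le t_k<\tau$. If the matrices were bounded by $R'$, this changes the gain by at least
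\begin{equation}
a|x_\tau-x_\sigma|^2-\omega(R',a)(\tau-\sigma).\label{hold}
\end{equation}

We choose numbers $\gamma_j,\Lambda_j,\delta_j>0$ and partitions $\pi_j$ of $[0,T]$ recursively. With $R_0=R$ and $R_{j+1}=R_j+2\gamma_j+2\Lambda_j$, we require
\begin{equation}
T\omega(R_j,\gamma_j)\le2^{-j}\ep,\qquad\mu(\pi_j)\,\omega(R_j,\Lambda_j)\le\gamma_j\delta_j^2.\label{par}
\end{equation}
For $j=0$, take $\pi_0=\{0,T\}$ and $\Lambda_0=3K$, then $\gamma_0$ small, then $\delta_0$ large. Put $K'=4K+3K\delta_0^2$. For $j\ge1$, take $\delta_j=2^{-j}$ and $\Lambda_j=K'/\delta_j^2$, then $\gamma_j$ small, then $\pi_j$ fine. None of these choices depends on $\pi$.

Let $\pi\supset\pi_j$, and let $[s,s']$ be an interval of $\pi_j$. Let $\sigma$ be the first time in $\pi\cap[s,s']$ with $|x_\sigma-x_s|\ge\delta_j$. Let $\tau$ be the first time in $\pi\cap[\sigma,s']$ with $|x_\tau-x_\sigma|\ge\delta_j$. Either time is set to $s'$ if it does not exist, and for $j=0$ we always take $\tau=T$. Layer $j$ holds $\gamma_j$ on $[s,\sigma]$ and $\Lambda_j$ on $[\sigma,\tau]$, in every interval of $\pi_j$.

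Add the layers $0,\dots,n$ to the basic strategy, in this order. If $\sigma<s'$, then by (\ref{par}) the term $\gamma_j|x_\sigma-x_s|^2$ covers the cost $\omega(R_j,\Lambda_j)(\tau-\sigma)$. By (\ref{hold}), layer $j$ therefore contributes at least $Y_j-2^{-j}\ep$, where $Y_j=\Lambda_j\sum|x_\tau-x_\sigma|^2$ and the sum is over the intervals of $\pi_j$. The new strategy has $|A_k|\le R_{n+1}$ and
\begin{equation}
\varphi(x_T)+\sum_{j=0}^nY_j\le V(0,0)+2\ep+\Gamma+R\Sigma_r.\label{total}
\end{equation}

\textbf{Step 4: Compactness.} Let $\mathcal{K}_n$ be the set of all maps $x:[0,T]\to\R^d$ with $x_0=0$ such that $|x_u-x_s|\le3\delta_j$ whenever $1\le j\le n$, $[s,s']$ is an interval of $\pi_j$ and $u\in[s,s']$. These sets are compact in the product topology, and their intersection lies in $C_0[0,T]$. The $f_n$ extend to all maps by the same formulas, and they still decrease. So the compact sets $\mathcal{K}_n\cap\{f_n\ge f+\ep\}$ decrease to the empty set. Fix $n$ such that $f_n<f+\ep$ on $\mathcal{K}_n$.

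Let $\pi$ contain $\pi_0,\dots,\pi_n$ and the times on which $f_n$ depends. Put $\eta=r\wedge(\delta_n/2)$, and let $x$ be affine between the points of $\pi$. In layer $0$ we have $|x_\sigma|\le\delta_0+\max_k|\Delta_k|$. Since $\max_k|\Delta_k|^2\le1+\Sigma_\eta$,
\[
K(1+|x_T|^2)\le Y_0+K'+3K\Sigma_\eta.
\]
Suppose that $x\notin\mathcal{K}_n$. Then $|x_u-x_s|>3\delta_j$ for some $1\le j\le n$ and some $u\in\pi$ in an interval $[s,s']$ of $\pi_j$. If all $|\Delta_k|<\delta_n$, then $|x_\sigma-x_s|<2\delta_j$, so $|x_\tau-x_\sigma|\ge\delta_j$ and $Y_j\ge K'$. Otherwise $\Sigma_\eta\ge\eta^2$. Hence, whether or not $x\in\mathcal{K}_n$,
\[
f_n\le\varphi(x_T)+\ep+\sum_{j=0}^nY_j+(3K+K'\eta^{-2})\Sigma_\eta.
\]
Combine this with (\ref{total}) and $\Sigma_r\le\Sigma_\eta$, and take $\pi$ fine enough for (\ref{hedge}). We get $\mathbb{E}[f_n]\le P_T\varphi(0)+(4+T)\ep$. As $\ep$ is arbitrary, the lemma follows.
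\end{proof}

\medskip
\textbf{Proof of Theorem \ref{main}.} If (1) holds, then (\ref{fdd}) and (P1) give (M), while (\ref{fdd}) and Lemma \ref{reg} give lower and upper continuity. Conjugation exchanges (2) and (3). So it remains to prove (2)$\Longrightarrow$(1).

\textbf{Step 1: Removal of the cutoff.} In Lemma \ref{ann}, take for $\pi$ the $n$-th dyadic partition $\pi_n$ of $[0,h]$. A path $x\in C_0[0,h]$ with $|x_h|>\delta$ visits the open set $U$ at a dyadic time. Hence
$(\lambda\chi_\delta(x_h))\wedge(n\rho_{\pi_n}(x))\uparrow\lambda\chi_\delta(x_h)$ on $C_0[0,h]$. By lower continuity, for the parameters allowed in that lemma,
\begin{equation}
\E_t[(g+\lambda\chi_\delta)(M^t_h)]\le\E_t[g(M^t_h)+\gamma|M^t_h|^2].\label{local}
\end{equation}
Lower continuity is not used again.

\textbf{Step 2: The Lindeberg condition.} Use (\ref{local}) with $g=q_{p,A}$ and with $g=q_{p,A-2\gamma I}-\lambda\chi_\delta$. By Lemma \ref{incr} and monotonicity, for small $h$,
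\[
\tG(A-2\gamma I)h\le\E_t[(q_{p,A}\pm\lambda\chi_\delta)(M^t_h)]\le\tG(A+2\gamma I)h.
\]
Since $\gamma>0$ is arbitrary, we obtain for all $\lambda,\delta>0$
\begin{equation}
\E_t[(q_{p,A}\pm\lambda\chi_\delta)(M^t_h)]=\tG(A)h+o(h).\label{lind}
\end{equation}
The error has a deterministic bound, uniform in $t$, in $p$ and in bounded $A$.

\textbf{Step 3: Iteration.} Fix $\varphi,T,\ep$ and take $V$ from Lemma \ref{perron}. Let $Y=M^{t+s}_h$, where $s+h\le T$. By (\ref{V}) and (\ref{lind}), if $h$ and $\ep'$ are small, independently of $s$ and $x$, then
\[
\E_{t+s}[V(s+h,x+Y)+\ep'|Y|^2]\le V(s,x)+\big(\tG(A+2\ep'I)-\tG(A)-\beta/2\big)h\le V(s,x).
\]
Lemma \ref{sub} gives $\E_{t+s}[V(s+h,M^t_{s+h})]\le V(s,M^t_s)$. Iterating along a fine partition of $[0,T]$,
\[
\E_t[\varphi(M^t_T)]\le\E_t[V(T,M^t_T)]\le V(0,0)\le P_T\varphi(0)+\ep.
\]
Thus $\E_t[\varphi(M^t_T)]\le P_T\varphi(0)$. Property (\ref{lind}) also holds for $(\E^*,\tG^*)$, so the same argument gives the opposite inequality. $\Box$

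\medskip
We turn to the spaces of \cite{HJL}. There Definition \ref{cont} can be replaced by a condition on the largest increment, an idea which in the sublinear case is due to Zhang \cite{Z1}. For a partition $\pi=\{t_k\}$, put $m_\pi=\max_k|M_{t_{k+1}}-M_{t_k}|$. Consider the condition
\begin{equation}
\inf\{\hE[m_\pi\wedge1]:\pi\text{ a partition of }[s,t]\}=0\quad\text{for all }0\le s<t.\tag{J}
\end{equation}

\begin{theorem}\label{dom}
Let $\mathcal{H}$ be of type (b), and let $(\E_t)$ be a consistent nonlinear expectation with $\E_t[X]-\E_t[Y]\le\hE_t[X-Y]$. Let $M_0=0$, $M_t\in(\mathbb{L}^2(\Omega_t))^d$, and let $\tG$ be a generator.
\begin{description}
\item[(1)] If (M) and (J) hold, then $M$ is a $\tG$-Brownian motion under $(\E_t)$.
\item[(2)] If $\E_t=\hE_t$, then (M) and (J) are also necessary.
\item[(3)] If $M$ is a symmetric martingale under $(\hE_t)$, then (M) is equivalent to its case $p=0$. If moreover $\hE_t[|M^t_h|^2]\le Ch$, then (M) holds if and only if $\frac12\operatorname{tr}[A\langle M\rangle_t]-\tG(A)t$ is an $(\E_t)$-martingale for each $A$.
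\end{description}
\end{theorem}

\begin{proof}
(1) Let $\pi$ be a partition of $[0,h]$, and let $m$ be the largest increment of a path $x$ along $\pi$. If $|x_h|>\delta$, the first $s\in\pi$ with $|x_s|\ge3\delta/8$ has $|x_s|\le3\delta/8+m$. So $\rho_\pi(x)\ge(\delta/8-m)^+$. Therefore
\[
\hE\big[(\lambda\chi_\delta(M^t_h)-n\rho_\pi(M^t))^+\big]\le\hE\big[(\lambda|M^t_h|^2-n\delta/8)^+\big]+n\hE[m_{t+\pi}\wedge\delta].
\]
The right side is arbitrarily small if we first choose $n$ by (\ref{ui}) and then $\pi$ by (J). By domination, (\ref{annulus}) implies (\ref{local}). Steps 2 and 3 of the preceding proof now apply unchanged.

(2) Condition (M) follows from Theorem \ref{main}. We have $m_\pi^2\le\delta^2+\sum_k\chi_\delta(M_{t_{k+1}}-M_{t_k})$. By subadditivity and Lemma \ref{barrier}, $\limsup_{\mu(\pi)\to0}\hE[m_\pi^2]\le\delta^2$ for every $\delta>0$. This gives (J).

(3) If $\hE_t[\xi]=\hE_t[-\xi]=0$, domination gives $\E_t[X+\xi]=\E_t[X]$. Apply this to the increments of $\langle p,M_t\rangle$. For the second claim, apply it also to the increments of
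\[
\tfrac12\langle AM_t,M_t\rangle-\tfrac12\operatorname{tr}[A\langle M\rangle_t]=\int_0^t\langle AM_s,dM_s\rangle,
\]
which is a symmetric martingale by \cite[Section 3]{HJL}.
\end{proof}

\begin{remark}
Under (\ref{third}), $\hE[m_\pi^3]\le\sum_k\hE[|M_{t_{k+1}}-M_{t_k}|^3]\to0$ along uniform partitions, so (J) holds. Hence \cite[Theorem 4.1]{HJL} is contained in the case $\E_t=\hE_t$ of Theorem \ref{dom}. If $\hE$ is an upper expectation and $M$ has continuous paths, then Proposition \ref{paths} and Theorem \ref{main} show that neither (\ref{third}) nor (J) needs to be assumed.
\end{remark}

\section{Reflection principle of multi-dimensional $\tG$-Brownian motion}

Let $B=(B^1,B')$ be the canonical process on $C_0([0,\infty);\R^d)$, where $B'=(B^2,\dots,B^d)$. Let $G$ be monotonic and sublinear, possibly degenerate, and let $\tG$ be a generator dominated by $G$. In this section $\hE_t$ and $\E_t$ are Peng's conditional $G$-expectation and $\tG$-expectation on $L^1_G(\Omega)$ \cite[Chapter III]{Peng}. They satisfy the assumptions of Theorem \ref{dom}, and $B$ is a $\tG$-Brownian motion under $(\E_t)$.

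We use the following facts from \cite[Section 5]{HJL}. First,
\begin{equation}
\hE\Big[\int_0^TI_{\{|B^1_s|\le\ep\}}\,d\langle B^1\rangle_s\Big]\le C_T\,\ep.\label{kry}
\end{equation}
Second, $W_t=\int_0^t\operatorname{sgn}(B^1_s)\,dB^1_s\in L^2_G(\Omega_t)$ is a symmetric martingale with $\langle W\rangle=\langle B^1\rangle$. Third, the local time $L$ of $B^1$ at zero satisfies $|B^1_t|=W_t+L_t$ and $L_t=\sup_{s\le t}(-W_s)$ quasi-surely.

\begin{theorem}\label{refl}
Let $O=\operatorname{diag}(-1,1,\dots,1)$, and suppose $\tG(OAO)=\tG(A)$ for all $A$. With $S_t=\sup_{s\le t}B^1_s$, the processes
\[
(S_t-B^1_t,\,S_t,\,B'_t)_{t\ge0}\quad\text{and}\quad(|B^1_t|,\,L_t,\,B'_t)_{t\ge0}
\]
have the same finite-dimensional distributions under $\E_0$.
\end{theorem}

For $d=1$ the symmetry is automatic, and we recover the reflection principle of \cite{HJL}. The proof rests on one lemma.

\begin{lemma}\label{levytr}
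Under the assumptions of Theorem \ref{refl}, $M=(W,B')$ is a $\tG$-Brownian motion.
\end{lemma}

\begin{proof}
The process $M$ is a symmetric martingale under $(\hE_t)$, with $\hE_t[|M^t_h|^2]\le Ch$. The Burkholder--Davis--Gundy inequality gives $\hE[\sup_{s\le h}|M^t_s|^4]\le Ch^2$, and hence (J). Fix $A$ and $t<T$, and put
\[
\mathcal{I}(\zeta)=\tfrac12\int_t^T\operatorname{tr}[\zeta(B^1_s)\,d\langle B\rangle_s].
\]
Let $\zeta_0(a)=A$ for $a>0$ and $\zeta_0(a)=OAO$ for $a\le0$. Then $\mathcal{I}(\zeta_0)=\frac12\operatorname{tr}[A(\langle M\rangle_T-\langle M\rangle_t)]$. By Theorem \ref{dom}, it suffices to show that $\E_t[\mathcal{I}(\zeta_0)]=\tG(A)(T-t)$.

For bounded Lipschitz $\zeta:\R\to\mathbb{S}(d)$ we have
\begin{equation}
\E_t\Big[\mathcal{I}(\zeta)-\int_t^T\tG(\zeta(B^1_s))\,ds\Big]=0.\label{qv}
\end{equation}
For constant $\zeta$ this is Theorem \ref{dom}(3) applied to $B$. The increments of $\langle B\rangle$ are bounded, so Lemma \ref{inf} and its conjugate allow the constant to be replaced by $\zeta(B^1_{t_k})$ on an interval $[t_k,t_{k+1}]$. Iterating along a partition and passing to the limit in $L^1_G$ proves (\ref{qv}).

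Let $\zeta_\ep$ be the continuous function that equals $\zeta_0$ outside $(-\ep,\ep)$ and is affine inside. Let $\psi_\ep(a)=(2-|a|/\ep)^+\wedge1$. For $\eta>0$ set
\[
\zeta^\pm=\zeta_\ep\pm\big(\eta I+4|A|^2\eta^{-1}\psi_\ep\,e_1e_1^T\big).
\]
Since $|\langle(A-OAO)y,y\rangle|\le4|A||y_1||y|\le\eta|y|^2+4|A|^2\eta^{-1}y_1^2$, we have $\zeta^-\le\zeta_0\le\zeta^+$. By symmetry $\tG(\zeta_0)\equiv\tG(A)$, so $\tG(\zeta^-)\le\tG(A)\le\tG(\zeta^+)$. By (\ref{qv}) and monotonicity, both $\tG(A)(T-t)$ and $\E_t[\mathcal{I}(\zeta_0)]$ lie between $\E_t[\mathcal{I}(\zeta^-)]$ and $\E_t[\mathcal{I}(\zeta^+)]$. Finally, (\ref{kry}) gives
$\hE[\mathcal{I}(\zeta^+)-\mathcal{I}(\zeta^-)]\le C(\eta+\ep/\eta)$.
Let $\ep\to0$ and then $\eta\to0$.
\end{proof}

\medskip
\textbf{Proof of Theorem \ref{refl}.} The process $OB$ satisfies (J), and it satisfies (M) by the symmetry of $\tG$. So it is a $\tG$-Brownian motion. By Lemma \ref{levytr} and (\ref{fdd}), $OB$ and $(W,B')$ have the same finite-dimensional distributions. The map
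\[
x\mapsto(x^1+\ell,\,\ell,\,x'),\qquad\ell_t=\sup_{s\le t}(-x^1_s),
\]
sends them to $(S-B^1,S,B')$ and $(|B^1|,L,B')$ respectively. If the supremum is replaced by the maximum over a partition, the two images have the same distributions. By the fourth moment bound above, the error tends to zero in $L^1_G$ with the mesh. Domination completes the proof. $\Box$

\end{document}
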